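\documentclass[10pt,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\proofstart}{\noindent\textit{Proof.} }
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}
\title{\textbf{Exact phase boundaries of the zero-temperature PNJL model in a strong magnetic field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Polyakov--Nambu--Jona-Lasinio model with Polyakov-loop dependent
couplings (PNJL0) describes deconfinement at zero temperature. A numerical
study by Wang and Wen reported that a magnetic field raises the deconfinement
chemical potential and widens the quarkyonic window. We analyze the global
minimum of the thermodynamic potential and obtain a different phase diagram.
In the chiral limit the strong-field problem is solved exactly. The boundary
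between quarkyonic and deconfined matter is independent of the scalar coupling
and decreases strictly with the field. With the physical quark mass and the
fixed couplings of Wang and Wen, we prove that there is no quarkyonic phase at
any chemical potential for $0.3\le eB\le1.55$~GeV$^2$. With their running
scalar coupling the window is open, but deconfinement is inversely catalyzed:
its chemical potential falls from $355$--$360$~MeV at $eB=0.3$~GeV$^2$ to
$292$--$298$~MeV at $0.6$~GeV$^2$.
\end{abstract}

\maketitle

\section{Introduction}

Whether chiral restoration and deconfinement coincide in cold dense matter is
an open question of quantum chromodynamics (QCD). If they separate, an
intermediate quarkyonic phase appears, in which a Fermi sea is present while
color is still confined \cite{McLerran,Fukushima08}. The sign problem keeps
lattice simulations out of this region, so it is explored mostly with effective
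models.

The Polyakov--Nambu--Jona-Lasinio (PNJL) model contains an order parameter for
each transition \cite{Fukushima04,Roessner}, but in its usual form the Polyakov
loop $\Phi$ decouples at zero temperature. Mattos, Frederico and Louren\c{c}o
cured this in the PNJL0 model \cite{Mattos,Mattos3}. They multiplied the quark
couplings by $1-\Phi^2$, in the spirit of the entangled vertex \cite{Sakai}, and
used the logarithmic term of the Dexheimer--Schramm potential \cite{Dexheimer}.
At zero magnetic field they found numerically that the vector interaction drives
deconfinement, and that the quarkyonic window can be closed by tuning the
parameters. Other potentials that survive at zero temperature have been studied
recently at zero field \cite{Imam,Surkau}.

A strong magnetic field enhances the vacuum condensate, which is known as
magnetic catalysis (MC) \cite{Gusynin}. It nevertheless lowers the crossover
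temperature \cite{Bali}, an inverse magnetic catalysis (IMC) that can be
imitated by a running coupling $G_s(eB)$ \cite{Ferreira}. At finite density the
chiral transition is governed by the competition between the condensation energy
and the pressure of the lowest Landau level (LLL) \cite{Ebert,Preis}, and the
effect of vector repulsion on it has been studied numerically
\cite{Denke,Allen}. Wang and Wen \cite{WW} extended the PNJL0 model to a magnetic
field. From numerical solutions with $eB\le0.6$~GeV$^2$ they concluded that the
deconfinement chemical potential $\mu_c^\Phi$ rises with the field, for both
fixed and running $G_s$, and that a quarkyonic window is present and grows with
the field. To our knowledge these conclusions have not been reexamined.

In this paper we treat the same potential analytically and compare all
homogeneous mean-field states. We obtain the strong-field phase diagram exactly
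in the chiral limit, and we control the current quark mass by inequalities. For
fixed coupling the quarkyonic window turns out to be empty. For running coupling
it exists, but its upper edge moves down with the field.

Section~\ref{sec:model} sets up the potential and proves three lemmas about its
minima. Section~\ref{sec:result} gives the phase boundaries, first in the chiral
limit and then for fixed and running couplings at the physical mass.
Section~\ref{sec:sum} is a summary.

\section{The PNJL0 potential in a magnetic field and its minima}\label{sec:model}

The two-flavor Lagrangian is \cite{Mattos,WW}
\begin{equation}
\mathcal L=\bar\psi(i\gamma_\mu D^\mu-m)\psi
+G_sh\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\right]
-G_vh(\bar\psi\gamma_\mu\psi)^2-\mathcal U_0 ,
\end{equation}
where $t=\Phi^2\in[0,1)$, $h=1-t$, and
\begin{equation}
\mathcal U_0=V(t)-a\mu^4t,\qquad V(t)=-b\ln\left[(1-\Phi)^3(1+3\Phi)\right].
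\end{equation}
In the notation of Ref.~\cite{WW}, $a=-a_1$ and $b=-a_3T_0^4$. We take
$a,b,G_s,G_v>0$ and $m,\mu\ge0$. We write $B$ for $eB>0$, and set $B_u=2B/3$,
$B_d=B/3$. For a constituent mass $M\ge0$ we put $u=M^2$.

Let $E(M,\rho)$ be the energy density of a free Fermi sea of mass $M$ and total
density $\rho$, with all Landau levels included. Its Fermi energy
$\tilde\mu=\partial E/\partial\rho$ increases with both $M$ and $\rho$. A Legendre
transformation from $\tilde\mu$ to $\rho$ brings the mean-field potential to the
form
\begin{equation}\label{Omega}
\Omega(M,\rho,t)=\frac{(M-m)^2}{4G_sh}+W(u)+E(M,\rho)+G_vh\rho^2-\mu\rho
+V(t)-a\mu^4t .
\end{equation}
Here $W$ is the energy of the Dirac sea. In the field-independent regularization
\cite{Menezes} used in Ref.~\cite{WW}, $W'(u)=-(I+J)/2$ with
\begin{align}
I(u)&=\frac3{\pi^2}\left[\Lambda\epsilon_\Lambda-u\arsinh\frac\Lambda M\right],
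&\epsilon_\Lambda&=\sqrt{\Lambda^2+u},\\
J(u)&=\frac3{2\pi^2}\sum_{i=u,d}B_i\,j(x_i),&x_i&=\frac{u}{2B_i},\\
j(x)&=\ln\Gamma(x)-(x-\tfrac12)\ln x+x-\tfrac12\ln2\pi .
\end{align}
The function $j$ is Binet's function. By Binet's integral \cite{WhW} it is
positive, decreasing, convex and smaller than $1/(12x)$. Hence $I$ and $J$
decrease with $u$. At fixed $u$, $J$ is increasing, convex and unbounded in $B$.

Stationarity of $\Omega$ gives the gap equations of Ref.~\cite{Mattos},
\begin{equation}
M=m-2G_sh\sigma,\qquad\mu=\tilde\mu+2G_vh\rho,
\end{equation}
where $\sigma$ is the condensate summed over flavors. For $t>0$ it also gives
\begin{equation}\label{gapPhi}
V'(t)=a\mu^4+G_v\rho^2-G_s\sigma^2 .
\end{equation}
Thus density favors deconfinement and the condensate opposes it.

As in Ref.~\cite{Mattos}, the equilibrium state is a global minimum of $\Omega$,
which we call a \emph{ground state}. A ground state with $\Phi=0$ and $\rho>0$
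will be called \emph{confined matter}. It has $M<\mu$. Every quarkyonic state is
of this kind. We denote by $\mu_c^\chi$ and $\mu_c^\Phi$ the infima of the
chemical potentials at which a ground state has $\rho>0$ and $\Phi>0$,
respectively.

The vacuum potential $U(M)=\Omega(M,0,0)$ is strictly convex in $u$ and has a
unique minimum at some $M_v>m$. The vacuum is not a ground state for $\mu>M_v$.
The condensation energy is
\begin{equation}\label{Delta}
\Delta=U(0)-U(M_v)=\max_M\,[U(0)-U(M)],
\end{equation}
where
\begin{equation}\label{Uexp}
U(0)-U(M)=\frac{2mM-u}{4G_s}
+\frac3{4\pi^2}\left[\Lambda\epsilon_\Lambda(\Lambda^2+\epsilon_\Lambda^2)
-u^2\arsinh\frac\Lambda M-2\Lambda^4\right]
+\frac3{2\pi^2}\sum_iB_i^2K(x_i)
\end{equation}
and $K(x)=\int_0^xj=\zeta'(-1,x)-\zeta'(-1)-\frac12(x^2-x)\ln x+x^2/4$.

For the Polyakov potential, $V'(t)=6b/N$ with $N=1+2\sqrt t-3t$ positive and
strictly concave. Therefore
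\begin{equation}
v(t)=\frac{V(t)}t=\int_0^1V'(\tau t)\,d\tau
\end{equation}
is strictly convex. Its minimum is $\kappa b$, with $\kappa\simeq4.6375$, and lies
at $\Phi_*\simeq0.45$. This is the familiar jump of the logarithmic potential
\cite{Roessner}.

The first lemma holds at any field. Part (ii) uses the exchange argument for
submodular functions \cite{Topkis}.

\begin{lemma}\label{L1}
(i) At given $B$, ground states have either $\Phi=0$ or $\Phi$ above a positive
constant independent of $\mu$. Deconfinement is therefore of first order.

(ii) Let $(M_k,\rho_k,t_k)$ be ground states at $\mu_1<\mu_2$. If $M_2\ge m$, then
$t_1\le t_2$.

(iii) A ground state with $\Phi=0$ satisfies
\begin{equation}\label{basic}
a\mu^4+G_v\rho^2\le v(\tfrac14)+\frac{(M-m)^2}{3G_s}.
\end{equation}
\end{lemma}

\proofstart
(i) For $M>M_v$ we have $\partial_M\Omega\ge U'(M)>0$, so ground states have
$M\le M_v$. If $t>0$, minimality in $t$ requires
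$V''(t)+(M-m)^2/(2G_sh^3)\ge0$. This fails for small $t$, because $V''\to-\infty$
as $t\to0$.

(ii) Suppose $t_1>t_2$. Replace the state at $\mu_1$ by
$(\max M_k,\min\rho_k,t_2)$ and the state at $\mu_2$ by
$(\min M_k,\max\rho_k,t_1)$. Consider the sum of the two potentials, term by term
in Eq.~(\ref{Omega}). The sums of $W$ and of $V$ are unchanged. The first term
changes only if $M_1>M_2\ge m$, and then by
\[
-\frac{(M_1-m)^2-(M_2-m)^2}{4G_s}\left(\frac1{h_1}-\frac1{h_2}\right)<0 .
\]
The terms $G_vh\rho^2$ and $-\mu\rho$ do not increase, because the larger density
is now paired with the smaller $h$ and the larger $\mu$. The term $E$ does not
increase, because $\partial E/\partial\rho$ grows with $M$. The last term drops by
$a(\mu_2^4-\mu_1^4)(t_1-t_2)>0$. This contradicts minimality.

(iii) This is the inequality $\Omega(M,\rho,0)\le\Omega(M,\rho,\frac14)$.
\proofend

We now turn to strong fields. Define
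\begin{equation}
c=\frac{3B}{2\pi^2},\qquad g=2G_vc,\qquad w=\frac g{1+g},\qquad
\ell=\frac m{4G_s}.
\end{equation}
Filling only the LLL, up to the momentum $p=\rho/c$, costs the energy
$E_L=c\int_0^p\sqrt{k^2+u}\,dk$. We have $E_L\ge E$, with equality when
$p^2\le2B/3$. In particular, all states minimized over $\rho$ lie in the LLL when
$\mu^2\le2B/3$.

Replacing $E$ by $E_L$ in Eq.~(\ref{Omega}) and minimizing over $\rho$ gives
\begin{equation}\label{OmL}
f_h(u)+\frac{m^2-2mM}{4G_sh}+V-a\mu^4t,\qquad
f_h(u)=\frac u{4G_sh}+W(u)+\min_\rho\left[E_L+G_vh\rho^2-\mu\rho\right].
\end{equation}
At $M=0$ the minimum is at $p=\mu/(1+gh)$. The massless LLL state therefore has
\begin{equation}\label{trial}
\Omega\le U(0)-\Pi(\mu)-D(\mu,t)+\frac{\ell mt}{1-t},
\end{equation}
with equality for $\mu^2\le2B/3$, where
\begin{equation}\label{D}
\Pi(\mu)=\frac{w\mu^2}{4G_v},\qquad
D(\mu,t)=t\left[a\mu^4+\frac{w^2\mu^2}{4G_v(1-wt)}-v(t)\right].
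\end{equation}
Here $\Pi$ is the pressure of the confined massless Fermi sea, and $D$ is the
pressure gained by deconfining it.

The next lemma excludes competing states of intermediate mass. Let
$L=\max\{0,\ln(B_\Lambda/B)\}$, with
$B_\Lambda=6\sqrt2\,\mathrm e^{-2}\Lambda^2$.

\begin{lemma}\label{L2}
Suppose that
\begin{equation}\label{C}
g\le1,\qquad4\mu^2L\le B(1-g^2).
\end{equation}
Then $f_h$ is strictly concave on $0\le u\le\mu^2$ for every $h\in(0,1]$.
\end{lemma}

\proofstart
Put $\gamma=gh\le1$ and $\epsilon=\sqrt{p^2+u}$. For $u<\mu^2$ the optimal momentum
solves $\mu=\epsilon+\gamma p$, and
\begin{equation}
2f_h'=\frac1{2G_sh}-I-J+c\arsinh\frac pM .
\end{equation}
We bound the derivatives of the last three terms.

First, $dp/du=-1/[2(p+\gamma\epsilon)]$ gives
\begin{equation}\label{b1}
\frac d{du}\arsinh\frac pM=-\frac1{2u}
-\frac{1-\gamma}{2(\epsilon+p)(p+\gamma\epsilon)}
\le-\frac1{2u}-\frac{1-\gamma^2}{4\mu^2}.
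\end{equation}
The inequality uses $p+\gamma\epsilon\le\mu$ and
$(1+\gamma)(\epsilon+p)\le2\mu$.

Second, $-j'(x)=1/(2x)-\psi(1+x)+\ln x$, where $\psi$ is the digamma function.
The difference $\psi(1+x)-\ln(x+\frac12)$ vanishes at infinity. It is decreasing,
because $\sum_{n\ge1}(x+n)^{-2}<(x+\frac12)^{-1}$, and so it is positive. Hence
\begin{equation}\label{b2}
-J'<\frac c{2u}-\frac3{4\pi^2}\sum_i\ln\left(1+\frac{B_i}u\right)
\le\frac c{2u}-\frac3{2\pi^2}\ln\left(1+\frac{\sqrt2B}{3u}\right).
\end{equation}

Third, let $y=\Lambda^2/u$ and $\alpha=4\mathrm e^{-2}$. Then
\begin{equation}\label{b3}
-I'=\frac3{\pi^2}\left[\arsinh\sqrt y-\sqrt{\frac y{1+y}}\right]
<\frac3{2\pi^2}\ln(1+\alpha y).
\end{equation}
Indeed, the right side minus the left side vanishes at $y=0$ and as $y\to\infty$.
Its derivative has the sign of
$\alpha^2+(3\alpha^2-1)y+(3\alpha^2-2\alpha)y^2$, which changes exactly once, from
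positive to negative.

When Eqs.~(\ref{b1})--(\ref{b3}) are combined, the poles $c/(2u)$ cancel. Since
$\ln[(u+\alpha\Lambda^2)/(u+\sqrt2B/3)]\le L$, we obtain
\[
2f_h''<\frac3{2\pi^2}\left[L-\frac{B(1-\gamma^2)}{4\mu^2}\right]\le0 .
\]
\proofend

\begin{lemma}\label{L3}
Assume Eq.~(\ref{C}) and $m>0$. Confined matter that occupies only the LLL, with
mass $M$ and potential $\Omega$, satisfies
\begin{align}
\Pi(\mu)+\ell M&\ge\Delta,\label{La}\\
D(\mu,t)&\le\ell M+\frac{\ell mt}{1-t}\qquad\text{for all }t\in(0,1),\label{Lb}\\
\ell(\mu-M)^2&\ge M\,[U(\mu)-\Omega].\label{Lc}
\end{align}
\end{lemma}

\proofstart
Since $E_L\ge E$, the state also minimizes Eq.~(\ref{OmL}). Its mass is positive,
because $\partial_M\Omega=-2\ell$ at $M=0$. Thus
$\Omega=f_1(u)-2\ell M+\ell m$ and $f_1'(u)=\ell/M$. By Lemma~\ref{L2}, $f_1$ lies
below its tangent at $u$.

Evaluating the tangent at $0$ gives $f_1(0)\le f_1(u)-\ell M$, that is,
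$\Omega\ge U(0)-\Pi-\ell M$. Comparison with the vacuum gives Eq.~(\ref{La}).
Comparison with the trial state (\ref{trial}) gives Eq.~(\ref{Lb}).

Evaluating the tangent at $\mu^2$, where the Fermi sea is empty, gives
\[
U(\mu)=f_1(\mu^2)-2\ell\mu+\ell m
\le\Omega+2\ell(M-\mu)+\frac{\ell(\mu^2-M^2)}M .
\]
This is Eq.~(\ref{Lc}).
\proofend

\section{Analytic results and discussion}\label{sec:result}

Two chemical potentials organize the phase diagram. The first is the point
$\mu_\Delta$ where $\Pi=\Delta$. The second is the lowest chemical potential
$\mu_d$ at which $D(\mu,t)=0$ for some $t>0$. From Eq.~(\ref{D}),
\begin{equation}\label{mud}
\mu_\Delta^2=\frac{4G_v\Delta}w,\qquad
\mu_d^2=\min_{0<t<1}\frac{\sqrt{\beta^2+4av(t)}-\beta}{2a},\qquad
\beta=\frac{w^2}{4G_v(1-wt)} .
\end{equation}
The value $\mu_d$ contains neither $G_s$ nor $\Lambda$. At fixed $G_v$, $\beta$
increases with $B$ for every $t$. Hence \emph{$\mu_d$ is a strictly decreasing
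function of $B$.}

\begin{theorem}\label{T1}
Let $m=0$, and let $G_s$ have any dependence on $B$. Consider the range of $\mu$ in
which Eq.~(\ref{C}) holds, $\mu^2\le2B/3$, and $4aG_s\mu^2\le1$. In this range
every ground state is either the vacuum or massless, and the pressure relative to
the vacuum is
\begin{equation}\label{P}
P=\max\Big\{0,\ \Pi(\mu)-\Delta+\max_{0\le t<1}D(\mu,t)\Big\}.
\end{equation}
The transitions in this range are as follows.

(i) If $\mu_\Delta<\mu_d$, there is a quarkyonic window, with
$\mu_c^\chi=\mu_\Delta$ and $\mu_c^\Phi=\mu_d$.

(ii) If $\mu_\Delta\ge\mu_d$, chiral restoration and deconfinement coincide. They
occur at the smallest $\mu$ for which
$a\mu^4t+w\mu^2/[4G_v(1-wt)]=\Delta+V(t)$ has a solution $t$.

In both cases the deconfined states have $\Phi>\Phi_*$. Case (ii) holds, whatever
the field, if
\begin{equation}\label{Pmax}
\Delta\ge P_{\max}=\left(\frac{\kappa b}3\right)^{3/4}(4aG_v^2)^{-1/4}.
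\end{equation}
\end{theorem}

\proofstart
A strictly concave function has no interior minimum. By Lemma~\ref{L2}, a ground
state therefore has either $M=0$, or $M\ge\mu$ and $\rho=0$. In the second case
$t>0$ is impossible, because Eq.~(\ref{gapPhi}) would give
$a\mu^4=V'+M^2/(4G_sh^2)>\mu^2/(4G_s)$. So the second case is the vacuum, and
Eq.~(\ref{P}) follows from Eq.~(\ref{trial}). Statements (i) and (ii) follow
because $\Pi$ and $D$ increase with $\mu$.

At a maximum of $D$ with $t>0$ we have $D\ge0$ and
\[
0=\partial_tD=\frac Dt+t\left[\frac{w^3\mu^2}{4G_v(1-wt)^2}-v'(t)\right].
\]
Hence $v'(t)>0$, which means $\Phi>\Phi_*$.

Finally let $P_d=\Pi(\mu_d)$. The inequality $D(\mu_d,\Phi_*^2)\le0$ implies
$16aG_v^2P_d^2/w^2+wP_d<\kappa b$. By the arithmetic--geometric mean inequality,
the left side is at least $3(4aG_v^2P_d^4)^{1/3}$. Thus $P_d<P_{\max}$, and
Eq.~(\ref{Pmax}) gives $\mu_\Delta>\mu_d$.
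\proofend

The mechanism is simple. The field raises the LLL density and with it the vector
repulsion, which the system reduces by deconfining. At fixed $G_v$ the
deconfinement line of Theorem~\ref{T1} can therefore rise only after it has merged
with the chiral line.

For the applications we use the parameters of Ref.~\cite{WW}:
$\Lambda=587.9$~MeV, $m=5.6$~MeV, $G_s\Lambda^2=2.44$, $G_v=0.3G_s$, $a=0.05$ and
$b=0.2\,(190~\text{MeV})^4$. In GeV units, used from here on unless stated
otherwise,
\begin{gather}
G_s=7.0596,\quad G_v=2.1179,\quad g=0.64376B,\quad\ell=1.9831\times10^{-4},\\
v(\tfrac14)=1.21266\times10^{-3},\quad B_\Lambda=0.3969,\quad
P_{\max}=2.92\times10^{-3}.
\end{gather}
For $0.4\le B\le1.55$ we have $L=0$ and $g<1$, so Eq.~(\ref{C}) holds for all
$\mu$. For $0.3\le B<0.4$ we have $L<0.28$ and $1-g^2>0.9336$, so it holds for
$\mu^2\le5B/6$. All numbers below are values of the closed expressions given above.

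\subsection{Fixed coupling}

\begin{theorem}\label{T2}
(i) For any fixed $a,b,G_s,G_v>0$ and $m\ge0$, confined matter occupies a bounded
region of the $(\mu,B)$ plane.

(ii) For the parameters above, with $m=5.6$~MeV, there is no confined matter at any
$\mu$ when $0.3\le eB\le1.55$~GeV$^2$. The quarkyonic window is empty, and the
vacuum gives way directly to a deconfined state.
\end{theorem}

\proofstart
(i) Since $M<\mu$, Eq.~(\ref{basic}) gives bounds $\mu\le\bar\mu$ and
$\rho\le\bar\rho$ that do not depend on $B$. Comparison with the empty state of mass
$2\bar\mu$ requires $U(M)-U(2\bar\mu)\le\bar\mu\bar\rho$. The left side is at least
$\frac12\int_{\bar\mu^2}^{4\bar\mu^2}J\,du-(2\bar\mu-m)^2/(4G_s)$. This tends to
infinity with $B$, so $B$ is bounded too.

(ii) Suppose that confined matter exists. We reach a contradiction in four steps.

\emph{Step 1: only the LLL is occupied.} Otherwise
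$\tilde\mu^2>u+2B/3\ge u+0.2$ and $\rho>c\sqrt{2B/3}$. It follows that
$G_v\rho^2>8.8\times10^{-4}$ and $\mu>\tilde\mu+0.0863$, and hence
$\mu^4>\tilde\mu^4+0.154\tilde\mu^2$. Using $(M-m)^2\le u+m^2$, the left side of
Eq.~(\ref{basic}) then exceeds the right side by at least
\[
0.05u^2-0.0196u+0.0032 .
\]
This quadratic is positive for all $u$, which is impossible.

\emph{Step 2: we may assume Eq.~(\ref{C}).} Only the case $B<0.4$,
$\mu^2>5B/6$ needs attention. Here $a\mu^4>3\times10^{-3}$, so Eq.~(\ref{basic})
forces $M>m$. By Lemma~\ref{L1}(ii), the ground states at $\mu_1^2=5B/6$ then have
$\Phi=0$. At $u=\mu_1^2\ge0.25$ we have $I<0.062$ and, from $j<1/(12x)$,
$J<0.0068$. Therefore
\[
2\,\partial_uU=\frac{1-m/\mu_1}{2G_s}-I-J>0.0700-0.062-0.0068>0 .
\]
So $M_v<\mu_1$, and the ground state at $\mu_1$ is confined matter. We replace $\mu$
by $\mu_1$. Lemma~\ref{L3} now applies in all cases.

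\emph{Step 3: upper bound on $\mu$.} Take $t=\frac14$ in Eq.~(\ref{Lb}) and use
$w(B)\ge w(0.3)$. This gives
\begin{equation}\label{up}
0.05\mu^4+3.223\times10^{-3}\mu^2\le1.2142\times10^{-3}+7.933\times10^{-4}M .
\end{equation}
Since $M<\mu$, we obtain $\mu<0.385$.

To improve this, compare with the empty state of mass $M_1=\sqrt{0.2}$. We have
$U(\mu)-\Omega\ge U(\mu)-U(M_1)$. The right side increases with $B$, because $J$
does, so it suffices to bound it at $B=0.3$. There $M_1$ corresponds to
$x_u=\frac12$ and $x_d=1$, for which
\[
j(\tfrac12)=\tfrac12(1-\ln2),\qquad j(1)=1-\tfrac12\ln2\pi,\qquad
K(\tfrac12)=0.195107,\qquad K(1)=\tfrac14 .
\]
At this point $I=0.065899$, $J=0.005896$ and $\partial_uU<-9.2\times10^{-4}$. For
$u\le0.2$ we also have $\partial_u^2U\ge-I'(0.2)/2>0.044$. Taylor's formula with
$M_1^2-\mu^2>0.05177$ gives
\[
U(\mu)-U(M_1)>1.06\times10^{-4}.
\]
Equation~(\ref{Lc}) then yields $(0.385-M)^2>0.53M$, and hence $M<0.13$. Inserting
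this into Eq.~(\ref{up}) gives
\begin{equation}\label{up2}
\mu<0.366 .
\end{equation}

\emph{Step 4: lower bound on $\mu$.} The quantity $U(0)-U(M_1)$ is convex in $B$. By
Eq.~(\ref{Uexp}), at $B=0.3$ it equals $2.6118\times10^{-3}$ and has slope
$8.475\times10^{-3}$. The function $w(B)$ is concave. Their tangent lines give, for
all $B\ge0.3$,
\[
\Delta\ge2.611\times10^{-3}+8.4\times10^{-3}(B-0.3),\qquad
w\le0.1619+0.453(B-0.3).
\]
Since $\ell M<2.6\times10^{-5}$, Eq.~(\ref{La}) implies
\[
\mu^2\ge4G_v\,\frac{2.585\times10^{-3}+8.4\times10^{-3}(B-0.3)}
{0.1619+0.453(B-0.3)}>0.1352 .
\]
Thus $\mu>0.367$, which contradicts Eq.~(\ref{up2}).
\proofend

Theorem~\ref{T2} excludes the growing fixed-coupling window reported in
Ref.~\cite{WW}. Magnetic catalysis makes $\Delta$ grow, while the pressure that
confined matter can sustain stays bounded.

\subsection{Magnetic-field-dependent coupling}

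A running $G_s$ can keep $\Delta$ small and so open the window. The next theorem
locates both of its edges at nonzero quark mass.

\begin{theorem}\label{T3}
Let $m>0$. At a given $B$, suppose that Eq.~(\ref{C}) holds for $\mu^2\le2B/3$, and
that $\mu_\Delta<\mu_d\le\sqrt{2B/3}$. Then the ground state is confined matter
throughout $\mu_\Delta<\mu<\mu_d$, and
\begin{equation}\label{bounds}
\mu_\Delta-\frac{2G_v\ell}w\le\mu_c^\chi\le\mu_\Delta,\qquad
\mu_d\le\mu_c^\Phi\le\mu_+ .
\end{equation}
Here $\mu_+$ is any number in $(\mu_d,\sqrt{2B/3}\,]$ such that, for some $t$,
\begin{equation}\label{muplus}
D(\mu_+,t)>\frac{\ell^2\mu_+^2}{\Pi(\mu_+)-\Delta}+\frac{\ell mt}{1-t}.
\end{equation}
If in addition $a(2B/3)^2>v(\frac14)+m^2/(3G_s)$, then all ground states with
$\mu\ge\mu_+$ are deconfined.
\end{theorem}

\proofstart
Let $R(M,h)=\max_\rho[\mu\rho-G_vh\rho^2-E(M,\rho)]$, with maximizer $\rho(M,h)$.
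Since $\partial E/\partial\rho$ grows with $M$, we have $\rho(M,h)\le\rho(0,h)$.
Therefore
\[
R(M,h)-R(M,1)=\int_h^1G_v\rho(M,h')^2\,dh'\le R(0,h)-R(0,1).
\]
The first term of Eq.~(\ref{Omega}) can only increase with $t$. So for every $M$, and
for $\mu^2\le2B/3$,
\[
\min_\rho\Omega(M,\rho,t)-\min_\rho\Omega(M,\rho,0)\ge-D(\mu,t).
\]
For $\mu<\mu_d$ and $t>0$ the right side is positive, so all ground states are
confined.

For $\mu>\mu_\Delta$ the trial state (\ref{trial}) with $t=0$ lies below the vacuum.
This proves the existence of the window and $\mu_c^\chi\le\mu_\Delta$. Conversely,
Eq.~(\ref{La}) with $M<\mu$ gives $\mu^2+4G_v\ell\mu/w\ge\mu_\Delta^2$. This implies
the lower bound on $\mu_c^\chi$.

Now suppose that a ground state with $\mu_+\le\mu\le\sqrt{2B/3}$ were confined. It
cannot be the vacuum, so Lemma~\ref{L3} applies. Since $U(\mu)\ge U(0)-\Delta$ and
$\Omega\le U(0)-\Pi$, Eq.~(\ref{Lc}) gives
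\begin{equation}\label{Mbound}
M\le\frac{\ell\mu^2}{\Pi(\mu)-\Delta}.
\end{equation}
Together with Eq.~(\ref{Lb}) this contradicts Eq.~(\ref{muplus}), whose left side
increases with the chemical potential while its right side decreases.

Finally, for $\mu^2>2B/3$ the extra hypothesis and Eq.~(\ref{basic}) would force
$M>m$ in a confined ground state. Lemma~\ref{L1}(ii) excludes such a state, because
the ground states at $\mu_+$ are deconfined.
\proofend

Choose $t$ in Eq.~(\ref{muplus}) to be the minimizer in Eq.~(\ref{mud}). If the
hypotheses hold strictly at $m=0$, then $\mu_c^\Phi=\mu_d+O(m^2)$, so the decreasing
line survives a small quark mass. Moreover, when $\mu_\Delta<M_v$, Eq.~(\ref{Lc})
shows that the mass jumps at $\mu_c^\chi$ from $M_v$ to a value of order $m$. The
onset of matter is then the first-order chiral transition.

We apply the theorem to the coupling \cite{Ferreira} used in Ref.~\cite{WW},
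\begin{equation}\label{run}
\frac{G_s(B)}{G_s^0}=\frac{1+0.0108805z^2-1.0133\times10^{-4}z^3}
{1+0.02228z^2+1.84558\times10^{-4}z^4},\qquad z=\frac B{(0.3~\text{GeV})^2},
\end{equation}
with $G_s^0=2.44/\Lambda^2$. The relation $G_v=0.3G_s$ may be read with either
$G_s^0$ or $G_s(B)$, so Table~\ref{tab} covers both choices. All hypotheses of
Theorem~\ref{T3} hold in every row.

Each entry requires only one-variable extrema, and these are unique. The function
(\ref{Uexp}) is concave in $u$. Also $V'''\ge3b/(\Phi^3N^2)>5.4b$, so $v''>1.8b$. At
$\mu=\mu_d$ the second $t$ derivative of the middle term in the bracket of
Eq.~(\ref{D}) is below $1.3b$ in every row. Hence $D/t$ is concave in $t$ there.

\begin{table}[h]
\caption{\label{tab}Bounds (\ref{bounds}) for the running coupling (\ref{run}) and
$m=5.6$~MeV. The field is in GeV$^2$, $\Delta$ is in $10^{-3}$~GeV$^4$, and masses
and chemical potentials are in MeV. Intervals are rounded outward. The upper end of
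the last interval satisfies Eq.~(\ref{muplus}) with $t=\frac14$.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$G_v$&$eB$&$G_s^0/G_s$&$M_v$&$\Delta$&$\mu_d$&$\mu_c^\chi$&$\mu_c^\Phi$\\
\hline
$0.3G_s^0$&0.3&1.1371&380&1.778&356.0&299--306&355--360\\
&0.4&1.2538&362&1.997&334.8&282--288&334--339\\
&0.5&1.4134&340&2.142&313.2&268--274&313--318\\
&0.6&1.6200&316&2.210&292.7&254--260&292--298\\
\hline
$0.3G_s(B)$&0.3&1.1371&380&1.778&359.2&296--303&359--363\\
&0.6&1.6200&316&2.210&313.3&240--246&313--317\\
\end{tabular}
\end{ruledtabular}
\end{table}

The chiral transition shows IMC, in agreement with Ref.~\cite{WW}. The deconfinement
transition shows IMC as well. Between $eB=0.3$ and $0.6$~GeV$^2$, $\mu_c^\Phi$ falls
by at least $57$~MeV for constant $G_v$, and by at least $42$~MeV for running $G_v$.
The width of the window depends on this choice. For constant $G_v$ it shrinks from at
least $49$~MeV to at most $44$~MeV. For running $G_v$ it changes from $56$--$67$~MeV
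to $67$--$77$~MeV.

The rising $\mu_c^\Phi$ of Ref.~\cite{WW} therefore does not describe the global
minimum of the potential. If the pressure is differentiated with respect to $\Phi$
while the factors $1-\Phi^2$ inside $M$ and $\tilde\mu$ are ignored, the last two
terms of Eq.~(\ref{gapPhi}) change sign, and density then opposes deconfinement. We
cannot tell whether this is the origin of the discrepancy. The sign in
Eq.~(\ref{gapPhi}) agrees with the zero-field finding of Ref.~\cite{Mattos} that a
moderate increase of $G_v$ lowers $\mu_c^\Phi$.

\section{Summary}\label{sec:sum}

We have studied the global minimum of the two-flavor PNJL0 potential in a strong
magnetic field at zero temperature. The key fact is that the chirally symmetric part
of the LLL potential is concave in $M^2$ for $M<\mu$. In the chiral limit this gives
the exact pressure (\ref{P}) and the critical lines (\ref{mud}). At fixed vector
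coupling, the quarkyonic phase is bounded above by a line that decreases with the
field and does not depend on the scalar coupling.

At the physical quark mass, the fixed-coupling model has no quarkyonic phase for
$0.3\le eB\le1.55$~GeV$^2$. For any positive fixed parameters that phase is absent at
sufficiently large fields. With the running coupling the window is open at the four
fields of Table~\ref{tab}, its edges are determined to within $7$~MeV, and both edges
move down as the field grows.

These are statements about homogeneous mean-field states of the model, and pairing
and inhomogeneous condensates are not included. We have not determined the phase
boundaries for $eB<0.3$~GeV$^2$, where higher Landau levels can matter and a
quarkyonic region at fixed coupling is not excluded.

\end{document}
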